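\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{xpl}{\medskip\noindent{\bf Example.}}{\hfill$\diamondsuit$\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\KX}{\mathbf{K}_X}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Sasaki-Einstein 5-manifolds in toric 3-Sasakian 7-manifolds]
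{A short construction of the Sasaki-Einstein 5-manifolds in toric
3-Sasakian 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of C.~van Coevering: every simply
connected toric 3-Sasakian 7-manifold $\cS$ contains a toric 5-manifold $M$
which admits a quasi-regular Sasaki-Einstein structure, is diffeomorphic to a
connected sum of $2b_2(\cS)+1$ copies of $S^2\times S^3$, and determines
$\cS$. We write $\cS$ as a torus quotient of a sphere and cut out $M$ by
explicit quadrics. The topology of $M$ then comes from a linear inclusion
$S^3\subset S^5$ of orbit spaces, the Einstein metric from an exchange of
coordinates, and the inverse construction from the canonical bundle of the
leaf space. No analysis of torus orbits in the twistor space is needed.
\end{abstract}

\maketitle

\section{Introduction}

A short proof is given of the correspondence, found by C.~van
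Coevering~\cite{vC1,vC2}, between toric 3-Sasakian 7-manifolds and certain
toric Sasaki-Einstein 5-manifolds. A 3-Sasakian 7-manifold $\cS$ fibers over
its twistor space $\cZ$, which fibers over an anti-self-dual Einstein
4-orbifold $\cM$. When $\cS$ is toric, the correspondence supplies the left
column of the following diagram, in which $M$ is a Sasakian submanifold of
$\cS$ and $X$ is its leaf space.
\begin{equation}\label{eq:diagram}
\begin{array}{ccc}
M & \hookrightarrow & \cS\\
\downarrow & & \downarrow\\
X & \hookrightarrow & \cZ\\
 & & \downarrow\\
 & & \cM
\end{array}
\end{equation}
We prove the following, which is the main theorem of~\cite{vC2}.

\begin{thm}\label{thm:main}
Let $\cS$ be a simply connected toric 3-Sasakian 7-manifold with
$b_2(\cS)=k$. There is a 5-dimensional Sasakian submanifold $M\subset\cS$,
with leaf space a suborbifold $X\subset\cZ$, such that the following hold.
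\begin{enumerate}
\item $X$ is a special symmetric toric Fano surface with a K\"ahler-Einstein
orbifold metric, and $M$ has a toric quasi-regular Sasaki-Einstein structure
lying over this metric. Up to isomorphism both depend only on $\cS$.
\item $\pi_1(M)$ and $\pi_1^{orb}(X)$ are trivial, $b_2(M)=2k+1$, and $M$ is
diffeomorphic to $\#(2k+1)(S^2\times S^3)$.
\item The complex orbifold $X$ determines all the spaces
in~\eqref{eq:diagram} together with their geometries. So does the Sasakian
manifold $M$.
\end{enumerate}
\end{thm}

In particular $\#m(S^2\times S^3)$ has infinitely many toric quasi-regular
Sasaki-Einstein structures for each odd $m\geq 3$. As in~\cite{vC2}, the
Einstein metrics are deformations of those induced from $\cS$ and $\cZ$.

The closest earlier proofs are that of~\cite{vC1,vC2} and its later form
in~\cite{vC3}. They begin with the isotropy data of $\cM$ and the
classification of D.~Calderbank and M.~Singer~\cite{CS}. Their central step is
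a study of the $(\C^*)^2$-orbits in $\cZ$, which yields the invariant divisors
and their fans. The symmetry and the topology are then deduced from the fan,
with the help of Oh's theorem on torus actions~\cite{Oh}. The Einstein metric
is obtained in~\cite{vC2} from the Futaki invariant and the existence theorems
of~\cite{WZ,FOW}, and in~\cite{vC3} from Tian's invariant.

We use the same submanifold $M$, the zero set of a component of the complex
moment map, but we never compute a fan. In the coordinates $(z,w)$ of the
sphere from which $\cS$ is obtained by reduction, $M$ is given by
\[ z_1w_1/c_1=\cdots=z_nw_n/c_n , \]
and three observations replace the study of $\cZ$. First, the inclusion
$M/T^2\subset\cS/T^2$ is that of a great 3-sphere in $S^5$, so one homotopy
sequence computes both Betti numbers. Second, the equations are unchanged when
$z$ and $w$ are exchanged, and this is all the symmetry that the Einstein
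equation requires. Third, the cone over $M$ is the universal cover of the
canonical bundle of $X$ minus its zero section, and the stabilizers of $T^2$
on this cone are the data defining $\cS$.

Besides standard facts on Sasakian geometry and K\"ahler quotients, we quote
three general theorems, each of which has a counterpart in the earlier proofs.
They are R.~Bielawski's theorem that $\cS$ is a quotient of a sphere,
G.~Tian's criterion, and S.~Smale's classification of spin 5-manifolds. The
uniqueness of Sasaki-Einstein metrics is used only to see that the result is
canonical. Some of the ideas are borrowed. The description of $\cS/T^2$ goes
back to~\cite{BGMR,BD}, and equations like those above occur in K.~Altmann's
deformations of toric singularities~\cite{Alt}. The estimate in
Proposition~\ref{prop:KE} is due for manifolds to V.~Batyrev and
E.~Selivanova~\cite{BS} and for orbifolds to~\cite{vC3}; we prove it by the
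convexity argument of S.~Donaldson~\cite{Don}.

Section~\ref{sec:Sasak} fixes notation for Sasakian manifolds, and
section~\ref{sec:Einst} treats the Einstein equation. The quotient description
of $\cS$ is set up in section~\ref{sec:3Sasak}. In section~\ref{sec:sub} we
construct $M$ and prove Theorem~\ref{thm:main}.

Sasakian and 3-Sasakian manifolds are taken to be compact and connected.
Orbifolds are effective and may have branch divisors. Smooth functions,
metrics and canonical bundles on them are meant in the orbifold sense.

\section{Sasakian manifolds}\label{sec:Sasak}

The facts in this section can be found in~\cite{BG}. A Riemannian manifold
$(M,g)$ is \emph{Sasakian} if the cone $C(M)=\R_+\times M$ with the metric
$dr^2+r^2g$ is K\"ahler. The Reeb field is $\xi=Jr\partial_r$ and the contact
form is $\eta=d^c\log r$, where $d^c=i(\bar\partial-\partial)$. A closed
complex submanifold of $C(M)$ which is invariant under dilations is the cone
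over a Sasakian submanifold.

The structure is \emph{quasi-regular} if $\xi$ generates a circle action. The
leaf space $X=M/S^1=C(M)/\C^*$ is then a complex orbifold with K\"ahler form
$\frac12 d\eta$. A Sasakian 5-manifold is \emph{toric} if its structure is
preserved by an effective action of a 3-torus whose Lie algebra contains
$\xi$.

Let $b>0$, let $\psi$ be a smooth function on $X$, and put
\begin{equation}\label{eq:deform}
\eta'=b(\eta+d^c\psi).
\end{equation}
If $\frac12d\eta'$ is a K\"ahler form on $X$, then $\eta'$ is the contact form
of a Sasakian structure with Reeb field $\xi/b$ and the same transverse
holomorphic structure. In dimension 5 this structure is Einstein precisely
when $\frac12d\eta'$ is K\"ahler-Einstein with Einstein constant $6$. Two
Sasaki-Einstein structures of the form~\eqref{eq:deform} are isomorphic; this
is the Sasakian version~\cite{NS} of the Bando-Mabuchi theorem.

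\section{Einstein equation}\label{sec:Einst}

Let $X$ be a compact complex orbifold surface, $G$ a compact group of
automorphisms of $X$, and $\omega\in 2\pi c_1(X)$ a $G$-invariant K\"ahler
form. Let $dV$ be a volume form whose Ricci form is $\omega$. It is unique up
to a constant factor, and hence $G$-invariant. Denote by $\mathcal P$ the set
of smooth $G$-invariant functions $\varphi$ with
\[ \omega_\varphi=\omega+\ddb\varphi>0,\qquad \max\varphi=0 . \]
The following is Tian's criterion~\cite{Ti} in dimension two. For orbifolds
see~\cite[\S 6]{DK}, and for the case with branch divisors
see~\cite[\S 4]{BGK} and~\cite{GK}.

\begin{thm}\label{thm:Tian}
If $\sup_{\varphi\in\mathcal P}\int_X e^{-\gamma\varphi}\,dV<\infty$ for some
$\gamma>\frac23$, then there is a $\varphi\in\mathcal P$ with
$\Ric(\omega_\varphi)=\omega_\varphi$.
\end{thm}

\begin{prop}\label{prop:KE}
Suppose that $X^\circ\subset X$ is the complement of a proper analytic subset,
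is $G$-invariant, and has no orbifold points. Suppose further that
$X^\circ\cong(\C^*)^2$, with $G$ acting as the group generated by $(S^1)^2$
and the inversion $t\mapsto t^{-1}$. Then there is a $\varphi\in\mathcal P$
with $\Ric(\omega_\varphi)=\omega_\varphi$.
\end{prop}

\begin{proof}
In logarithmic coordinates $\tau+i\theta$ on $X^\circ$ write
$dV=e^{-F_0}\,d\tau\,d\theta$, so that $\omega=\ddb F_0$. For
$\varphi\in\mathcal P$ put $F=F_0+\varphi$. By $G$-invariance $F_0$ and $F$
are even functions of $\tau\in\R^2$ alone. They are strictly convex because
$\omega$ and $\omega_\varphi$ are positive. Therefore $F\geq F(0)$, and $F_0$
grows at least linearly.

The constants below do not depend on $\varphi$. Since $\max\varphi=0$ and the
Laplacian of $\varphi$ is uniformly bounded below, Green's formula gives
$\int_X|\varphi|\,dV\leq C_1$. So there is a point $\tau_0$ with
$|\tau_0|\leq1$ and $\varphi(\tau_0)\geq -C_2$. Convexity and $F\leq F_0$ give
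\[ F(0)\geq 2F(\tau_0)-F(2\tau_0)\geq 2F_0(\tau_0)-2C_2-F_0(2\tau_0)
\geq -C_3 . \]
Thus $F\geq -C_3$ everywhere, and for $0<\gamma<1$
\[ \int_X e^{-\gamma\varphi}\,dV
=4\pi^2\int_{\R^2}e^{-\gamma F-(1-\gamma)F_0}\,d\tau
\leq 4\pi^2e^{\gamma C_3}\int_{\R^2}e^{-(1-\gamma)F_0}\,d\tau<\infty . \]
Now apply Theorem~\ref{thm:Tian}.
\end{proof}

\section{3-Sasakian manifolds}\label{sec:3Sasak}

A manifold $\cS$ is \emph{3-Sasakian} if its cone is hyperk\"ahler. We fix one
of the complex structures on $C(\cS)$ and denote the corresponding holomorphic
symplectic form by $\omega_\C$. The quotients $\cZ=C(\cS)/\C^*$ and
$\cM=\cS/Sp(1)$ inherit their geometries from $\cS$. A 3-Sasakian 7-manifold
is \emph{toric} if a 2-torus acts effectively on it by 3-Sasakian
automorphisms.

\subsection{3-Sasakian reduction}

Let $T=\R^2/\Z^2$, with Lie algebra $\ft=\R^2$.

\begin{defn}
A list $u=(u_1,\dots,u_n)$ of vectors in $\Z^2$ is \emph{admissible} if the
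$u_j$ are primitive, pairwise linearly independent, and generate $\Z^2$.
\end{defn}

Given such a list, let $T^n=(S^1)^n\to T$ be the homomorphism which sends the
$j$th generator of the integer lattice to $u_j$. Its kernel $K$ is a torus of
dimension $n-2$, and it maps the $j$th circle factor isomorphically onto
$T_j=\exp(\R u_j)$.

Let $T^n$ act on $\Ha^n=\C^n\times\C^n$ by
$t(z,w)=(t_jz_j,\,t_j^{-1}w_j)_j$. The components of the hyperk\"ahler moment
map are, up to constant factors, the Hopf maps
\[ p_j=\bigl(|z_j|^2-|w_j|^2,\ 2z_jw_j\bigr)\in\R\oplus\C=\R^3,
\qquad |p_j|=|z_j|^2+|w_j|^2 . \]
The moment map of $K$ vanishes at a point exactly when there is a linear map
$\mu\in\Hom(\ft,\R^3)$ with
\[ p_j=\mu(u_j),\qquad j=1,\dots,n . \]
Let $N$ be the set of such points in $S^{4n-1}$. On $N$ we have $\mu\neq0$, so
\emph{at most one $p_j$ vanishes}. The stabilizer of a point in $T^n$ is the
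product of the circle factors for which $p_j=0$. Hence $K$ acts freely on $N$,
and by reduction~\cite{BGMR}
\[ \cS_u=N/K \]
is a 3-Sasakian 7-manifold, on which $T=T^n/K$ acts with moment map $\mu$. Up
to isomorphism $\cS_u$ is unchanged by $GL(2,\Z)$, by permuting the $u_j$, and
by changing their signs. For the last of these use
$(z_j,w_j)\mapsto(w_j,-z_j)$.

The next result is Theorem~6 of~\cite{Bie} in dimension 7, with the condition
for the quotient to be smooth written as in~\cite{BD}.

\begin{thm}\label{thm:Bie}
Every simply connected toric 3-Sasakian 7-manifold is isomorphic, with its
torus action, to $\cS_u$ for some admissible $u$.
\end{thm}

From now on $\cS=\cS_u$.

\subsection{Orbit space}

The map $(p_1,\dots,p_n):\Ha^n\to(\R^3)^n$ is onto, and its fibers are the
$T^n$-orbits. Together with the description of stabilizers above, this gives
the following.

\begin{prop}\label{prop:orbit}
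The map $\mu$ induces a homeomorphism of $\cS/T$ onto the 5-sphere
\[ \Sigma=\Bigl\{\mu\in\Hom(\ft,\R^3):\ \sum_j|\mu(u_j)|=1\Bigr\}. \]
The 2-spheres $\Sigma_j=\{\mu\in\Sigma:\mu(u_j)=0\}$ are disjoint. Points over
$\Sigma_j$ have stabilizer $T_j$, and all other points have trivial
stabilizer.
\end{prop}

\subsection{Complex structure}

Write $\mu=(x,y)$ with $x\in\ft^*$ and $y\in\ft^*_\C$. We regard $\ft^*_\C$ as
a subspace of $\C^n$ through $y\mapsto(y(u_j))_j$. Put
\[ \Psi:\C^{2n}\to\C^n,\qquad \Psi(z,w)=(2z_jw_j)_j , \]
and let $B$ be the set of nonzero points of $\Psi^{-1}(\ft^*_\C)$ whose orbit
under the complexification $K_\C$ is closed. By the Kempf-Ness
theorem~\cite{KN}, an orbit of $K_\C$ is closed if and only if it meets the
zero set of the real moment map, and it then does so in a single $K$-orbit.
Hence, as in~\cite{HKLR,BD}, the set $B=K_\C\cdot\R_+N$ is smooth and open in
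$\Psi^{-1}(\ft^*_\C)$, and
\begin{equation}\label{eq:KN}
C(\cS)=B/K_\C
\end{equation}
as complex manifolds. The action of $\C^*$ on the cone is induced by scalar
multiplication. The map $y:C(\cS)\to\ft_\C^*$ is induced by $\Psi$, so it is
holomorphic. Both $y$ and $\omega_\C$ are $T$-invariant and homogeneous of
degree 2.

\section{Sasakian submanifolds}\label{sec:sub}

\subsection{Construction}

Choose $c\in\ft^*_\C$ with $c_j=c(u_j)\neq0$ for all $j$. Let $a\in\ft_\C$
span the kernel of $c$, and let $f=y(a)$, a holomorphic function on $C(\cS)$.
Define
\[ M=\{f=0\}\cap\cS,\qquad X=M/S^1\subset\cZ . \]
This is a generic member of the pencil considered in~\cite{vC2}. On $C(M)$ we
have $y=sc$ for a holomorphic function $s$ of degree 2; that is,
\begin{equation}\label{eq:quadrics}
2z_jw_j=s\,c_j,\qquad j=1,\dots,n .
\end{equation}
Let $\KX^\times$ denote the canonical bundle of $X$ minus its zero section.

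\begin{prop}\label{prop:smooth}
$M$ is a 5-dimensional Sasakian submanifold of $\cS$, and it is spin. There is
a $T$-equivariant isomorphism of orbifolds
$\KX^\times\cong C(M)/\{\pm1\}$, where $T$ acts on $\KX$ by the natural lift.
The K\"ahler form $\omega=2d\eta$ on $X$ lies in $2\pi c_1(X)$.
\end{prop}

\begin{proof}
At a point of $B$ at most one pair $(z_j,w_j)$ is zero, so $\im d\Psi$
contains all but at most one of the coordinate axes of $\C^n$. As no $c_j$
vanishes, $\im d\Psi+\C c=\C^n$. Intersecting with $\ft_\C^*$ shows that
$y:B\to\ft^*_\C$ is transverse to the line $\C c$, which says that $df\neq0$.
So $C(M)$ is a smooth $\C^*$-invariant hypersurface. Therefore $M$ is a
Sasakian submanifold and $X$ is a suborbifold.

The equation $df\wedge\Omega=\omega_\C^2$ defines a nowhere zero holomorphic
3-form $\Omega$ on $C(M)$. Hence $c_1(C(M))=0$ and $M$ is spin. The form
$\Omega$ is $T$-invariant and homogeneous of degree $4-2=2$. Contracting it
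with the generator of the $\C^*$-action assigns to each $q\in C(M)$ a nonzero
element $\kappa(q)$ of the fiber of $\KX$ at $[q]$, and
$\kappa(\lambda q)=\lambda^2\kappa(q)$. Thus $\kappa$ induces the required
isomorphism. Finally, $|\kappa(q)|^2=r(q)^4$ defines a Hermitian metric on
$\KX$, and the dual metric has curvature $\ddb\log r^4=2d\eta$.
\end{proof}

\subsection{Topology}

We use Smale's classification~\cite{Sm} in the following form.

\begin{thm}\label{thm:Smale}
A closed simply connected spin 5-manifold with $H_2\cong\Z^m$ is diffeomorphic
to $\#m(S^2\times S^3)$.
\end{thm}

\begin{prop}\label{prop:top}
The manifolds $\cS$ and $M$ are connected and simply connected, with
$H_2(\cS,\Z)\cong\Z^{n-2}$ and $H_2(M,\Z)\cong\Z^{2n-3}$. Each of the circles
$T_j$ has fixed points in $M$.
\end{prop}

\begin{proof}
Radial projection identifies $\Sigma$ with the round sphere $S^5$ and the
$\Sigma_j$ with great 2-spheres. The manifold $M$ is the preimage of the great
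3-sphere $S^3$ cut out by the subspace $\{(x,sc):x\in\ft^*,\ s\in\C\}$. Since
$c_j\neq0$, this $S^3$ meets $\Sigma_j$ in exactly two points, given by $s=0$
and $x(u_j)=0$. This proves the last assertion.

Let $P$ be either $\cS$ or $M$. It is connected because $T$ and $P/T$ are. Let
$P^\circ\subset P$ be the set where $T$ acts freely. By
Proposition~\ref{prop:orbit} it is a principal $T$-bundle over
\[ Q=S^5\setminus(\Sigma_1\cup\dots\cup\Sigma_n),\qquad\text{respectively}
\qquad Q=S^3\setminus\{2n\text{ points}\}. \]
In both cases a submanifold of codimension 3 has been removed from a sphere.
So $Q$ is simply connected, and Alexander duality gives
$\pi_2(Q)=H_2(Q)\cong\Z^\ell$ with $\ell=n$, respectively $\ell=2n-1$.

The complement of $P^\circ$ is the disjoint union of the fixed sets of the
$T_j$. These are closed submanifolds: circle bundles over the $\Sigma_j$ in
$\cS$, and pairs of circles in $M$. They have codimension 4 in both cases, so
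removing them changes neither $\pi_1$ nor $\pi_2$. The homotopy sequence of
$P^\circ\to Q$ is therefore
\[ 0\to\pi_2(P)\to\Z^\ell\to\pi_1(T)=\Z^2\to\pi_1(P)\to0 . \]
The image of $u_j$ in $\pi_1(P)$ is represented by an orbit of $T_j$. This
loop contracts when its initial point is moved to a fixed point of $T_j$.
Since the $u_j$ generate $\Z^2$, we get $\pi_1(P)=0$. Hence
$H_2(P)=\pi_2(P)$ is free of rank $\ell-2$.
\end{proof}

\subsection{Symmetry}

Following~\cite{vC2}, a toric Fano orbifold is \emph{special symmetric} if it
has an automorphism which acts on the torus by inversion. Consider
\[ \sigma(z,w)=(w,z). \]
This map is unitary, commutes with scalars, and satisfies
$\sigma t=t^{-1}\sigma$ for $t\in T^n$. It fixes each $z_jw_j$ and changes the
sign of each $|z_j|^2-|w_j|^2$. So it preserves $N$ and the
equations~\eqref{eq:quadrics}, and it descends to holomorphic isometries of
$C(M)$ and of $(X,\omega)$. Let $G$ be the compact group of automorphisms of
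$X$ generated by $T$ and $\sigma$.

\begin{prop}\label{prop:toric}
The set $X^\circ=\{s\neq0\}\subset X$ satisfies the hypotheses of
Proposition~\ref{prop:KE}. The Sasakian manifold $M$ is toric, and $X$ is a
special symmetric toric Fano surface. The complex manifold $C(M)$ with its
action of $T\times\C^*$ is independent of $c$ up to isomorphism.
\end{prop}

\begin{proof}
The solutions of~\eqref{eq:quadrics} with $s=1$ form a closed subset of
$\C^{2n}$. It is a single free orbit of $(\C^*)^n$, that of the point $q_0$
with $z_j=w_j=\sqrt{c_j/2}$. The $K_\C$-orbits in it are thus closed, and
by~\eqref{eq:KN} the slice $\{s=1\}$ of $C(M)$ is a free orbit of
$T_\C=(\C^*)^n/K_\C$. Since $s$ has degree 2, $X^\circ$ is the quotient of
this slice by the scalars $\pm1$. The scalar $-1$ acts on $C(\cS)$ as the
image $\epsilon\in T$ of $(-1,\dots,-1)\in T^n$. So it acts either freely on
the slice or trivially on all of $C(\cS)$. It follows that $X^\circ$ has no
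orbifold points and that
\[ X^\circ\cong T_\C/\langle\epsilon\rangle\cong(\C^*)^2 . \]
As $\sigma(tq_0)=t^{-1}q_0$, the map $\sigma$ acts on $X^\circ$ by inversion.
The complement $\{s=0\}$ is a proper analytic subset of the connected orbifold
$X$. This proves the first assertion.

The torus $T\times S^1$ preserves the Sasakian structure of $M$ and has finite
stabilizers where $s\neq0$. So its image is a 3-torus containing the Reeb
flow. By Proposition~\ref{prop:smooth} the bundle $\KX^{-1}$ is positive, and
a power of it embeds $X$ equivariantly in a projective space~\cite{Ba}. Thus
$X$ is a toric Fano surface, and $\sigma$ makes it special symmetric.

If $c'$ is another choice, the linear map $(z_j,w_j)\mapsto(z_j,c_j'w_j/c_j)$
carries the solutions of~\eqref{eq:quadrics} for $c$ onto those for $c'$. It
commutes with $(\C^*)^n$ and with scalars, so it preserves closedness of
$K_\C$-orbits. By~\eqref{eq:KN} it induces an equivariant biholomorphism of
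the two cones.
\end{proof}

\subsection{The correspondence}

\begin{prop}\label{prop:inverse}
The complex orbifold $X$ determines $u$ up to order, signs and $GL(2,\Z)$.
\end{prop}

\begin{proof}
Suppose first that $X$ is given with its torus action, so that $\ft$ is given
as a space of vector fields on $X$. These fields lift naturally to
$\KX^\times$, and from there to its universal orbifold cover. By
Propositions~\ref{prop:smooth} and~\ref{prop:top} this cover is $C(M)$, and
the lifted fields generate the original, effective, action of $T$. By
Propositions~\ref{prop:orbit} and~\ref{prop:top} the nontrivial stabilizers of
this action are exactly $T_1,\dots,T_n$. The primitive lattice vectors which
generate them are the $\pm u_j$.

The action need not be given. Let $\bar T=T/\langle\epsilon\rangle$ be the
image of $T$ in the Lie group $\Aut(X)$. A compact torus containing $\bar T$
commutes with $\bar T_\C$. It therefore preserves the open orbit $X^\circ$ and
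acts on it by translations, so it lies in $\bar T_\C$ and equals $\bar T$.
Thus $\bar T$ is a maximal compact torus. Any two maximal compact tori of a
Lie group are conjugate, so each of them yields the same $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Bie} we may assume that $\cS=\cS_u$. Then
Proposition~\ref{prop:smooth} provides the diagram~\eqref{eq:diagram}.

(i) By Propositions~\ref{prop:toric} and~\ref{prop:KE}, $X$ is a special
symmetric toric Fano surface, and there is a $G$-invariant function $\varphi$
with $\omega_\varphi>0$ and $\Ric(\omega_\varphi)=\omega_\varphi$. Put
\[ \eta'=\tfrac23\bigl(\eta+\tfrac14d^c\varphi\bigr). \]
Then $\frac12d\eta'=\frac16\omega_\varphi$ has Einstein constant 6, so $\eta'$
defines a Sasaki-Einstein structure on $M$. This structure is invariant under
$T\times S^1$ and has Reeb field $\frac32\xi$. Hence it is toric and
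quasi-regular.

It remains to see that the choices do not matter. For a torus of 3-Sasakian
automorphisms, the tangent space to an orbit and its images under the three
complex structures are mutually orthogonal in the 8-dimensional cone. So $T$
is a maximal torus of the compact automorphism group of $\cS$, and is unique
up to conjugacy. It determines the $\pm u_j$ by Proposition~\ref{prop:orbit}.
The choice of $c$ is immaterial by Proposition~\ref{prop:toric}, and the
Einstein structure is unique by section~\ref{sec:Sasak}.

(ii) Proposition~\ref{prop:top} shows that $k=n-2$ and that $M$ is simply
connected with $H_2(M,\Z)\cong\Z^{2k+1}$. Since $M$ is spin,
Theorem~\ref{thm:Smale} gives the diffeomorphism. The group $\pi_1^{orb}(X)$
is a quotient of $\pi_1(M)$, so it is trivial.

(iii) With either the induced or the Einstein Sasakian structure, $M$
determines the complex orbifold $X$ as its leaf space. By
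Proposition~\ref{prop:inverse}, $X$ determines the 3-Sasakian manifold
$\cS=\cS_u$. This in turn determines its quotients $\cZ$ and $\cM$ and, by
(i), the Einstein structures on $M$ and $X$.
\end{proof}

\begin{cor}
For each odd $m\geq3$ the manifold $\#m(S^2\times S^3)$ has infinitely many
pairwise non-isomorphic toric quasi-regular Sasaki-Einstein structures.
\end{cor}

\begin{proof}
Let $n=(m+3)/2$. For each integer $h\geq n-1$ the list
\[ u=\bigl((1,0),(1,1),\dots,(1,n-2),(1,h)\bigr) \]
is admissible, and $\max_{j,l}|\det(u_j,u_l)|=h$. By
Proposition~\ref{prop:inverse} this number is an invariant of $M$.
\end{proof}

\begin{xpl}
For $u=((1,0),(0,1))$ the torus $K$ is trivial and $\cS=S^7$. With $c_1=c_2$
the cone $C(M)$ is the quadric $z_1w_1=z_2w_2$ minus the origin. So
$X=\C P^1\times\C P^1\subset\C P^3$ and $M=S^2\times S^3$.
\end{xpl}

\end{document}
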